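# Every similarity scheme generates a self-similar compactum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido, Isola and Sauvageot proved that a *fully injective* similarity scheme generates a self-similar compact Hausdorff space. We remove the hypothesis. Every scheme has a fixed point, of the least possible weight, in which the approximating spaces embed with dense union. An address can fail to determine a single point only if its shifts approach an explicit obstruction set, at any rate prescribed in advance. This is sharp, and the earlier theorem is the case of an empty obstruction set. We also characterize full injectivity by universal properties, and extend the existence theorem to all noncommutative schemes.

## 1. Introduction

### 1.1 Setting

A *compactum* is a compact Hausdorff space, not necessarily metrizable. A *similarity scheme* [CGIS] consists of nonempty compacta $X_0\subset X_1$ and $Y$, and a continuous surjection $\pi:Y\times X_0\to X_1$.

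A *pair* is a compactum $Z$ with a given embedding $X_0\subset Z$. A *map of pairs* is a continuous map that is the identity on $X_0$. (In [CGIS] these maps are also required to be injective. This does not affect isomorphisms or fixed points.) On $Y\times Z$ put
$$
(y,z)\sim(y',z')\iff (y,z)=(y',z'),\ \text{ or }\ z,z'\in X_0\text{ and }\pi(y,z)=\pi(y',z').
$$
This is a closed equivalence relation. The quotient $\Phi Z$, with points $[y,z]$, is therefore a compactum. It contains $X_1$ as the image of $Y\times X_0$, so it is a pair. With $\Phi h[y,z]=[y,h(z)]$, we obtain a functor that preserves injectivity.

Put $X_n=\Phi^nX_0$, and let $X_*$ be the increasing union of these spaces. Define $f_y:X_*\to X_*$ by $f_y(x)=[y,x]$. For a word $w=y_1\dots y_n$, let $f_w=f_{y_1}\circ\dots\circ f_{y_n}$. Write $\Sigma=Y^{\mathbb N}$, let $\sigma$ be the shift, and let $\omega|n$ be the prefix of $\omega$ of length $n$.

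A *fixed point* is a pair $K$ with an isomorphism of pairs $\theta:\Phi K\to K$. It contains all the $X_n$ compatibly, and the maps $f_y(z)=\theta[y,z]$ extend those above (see §2). A **limit fractal** is a fixed point in which $X_*$ is dense. This is the object sought in the introduction of [CGIS]. The *fibre* of $\omega\in\Sigma$ is
$$K_\omega=\bigcap_n f_{\omega|n}(K).$$

The set of addresses of $x\in X_n$ is
$$\Gamma(x)=\{\omega\in\Sigma: x\in f_{\omega|m}(X_0)\text{ for all }m\ge n\}.$$
It is nonempty and independent of $n$. The space $X_\infty$ of [CGIS] is the quotient of $\Sigma$ by the smallest equivalence relation $\mathcal R_\infty$ that collapses every $\Gamma(x)$. The scheme is *fully injective* if the resulting map $\iota:X_*\to X_\infty$ is injective.

Our **obstruction set** is
$$B=\bigcup\{\Gamma(a)\cap\Gamma(b): a,b\in X_0,\ a\neq b\}.$$
It is empty for a fully injective scheme.

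### 1.2 Best previous results

The main theorem of [CGIS] (Theorems 3.6, 4.4 and 5.1) is the following.

> If the scheme is fully injective, then $X_\infty$ is compact Hausdorff and is a limit fractal.

For other schemes, [CGIS, §7] shows that $X_\infty$ can collapse to a point. It also observes that "in some cases" $X_\infty$ is still a fixed point in a weaker sense, where $X_0$ need not embed.

The related results that I know are these.

- Kigami [Ki] and Kameyama [Ka] study self-similar quotients of $\Sigma$ for finite $Y$. All fibres are points by definition.
- Freyd [F] characterized the interval as a terminal coalgebra. Leinster [L] gave a necessary and sufficient condition for the existence of terminal coalgebras for systems in which each space is glued from finitely many pieces. See [BMRR, NM] for the gasket and the carpet.
- For finite $Y$, Adámek's initial-algebra construction [A] can be used to get a fixed point, namely the Stone–Čech compactification of $\varinjlim X_n$. For the scheme of the interval this is $\beta\mathbb N$ rather than $[0,1]$. The argument does not carry over to infinite $Y$, because $\beta$ does not commute with products.

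I know of no later work that weakens full injectivity. This account is from memory, and I have not seen the noncommutative sequel announced in [CGIS].

### 1.3 New results

Let $\kappa$ be the maximum of $\aleph_0$ and the weights of $X_0$ and $Y$.

**Theorem A.** *Take any similarity scheme and any open sets $V_0,V_1,\dots\subset\Sigma$ containing $B$. There is a limit fractal $K$ of weight at most $\kappa$ such that*
$$
|K_\omega|>1\quad\Longrightarrow\quad \sigma^n\omega\in V_n\ \text{ for all large }n. \tag{1}
$$
*In particular, $K$ is metrizable if $X_0$ and $Y$ are. If $X_0$ is open in $X_1$, for example if $X_1$ is finite, one may also take $V_n=B$ for all $n$.*

If $B=\emptyset$, take $V_n=\emptyset$. Then all fibres are points and $K=X_\infty$ (§7), which recovers the theorem of [CGIS]. Section 5 shows that the weight bound and (1) are sharp.

The second result shows that the weak self-similarity observed in [CGIS] always holds. For any space $Z$ and continuous $\iota:X_0\to Z$, let $\Phi(Z,\iota)$ be the topological quotient of $Y\times Z$ obtained by identifying $(y,\iota a)$ with $(y',\iota a')$ whenever $\pi(y,a)=\pi(y',a')$.

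**Theorem B.** *For every scheme, $\Phi(X_\infty,\iota)\cong X_\infty$, compatibly with the maps from $X_0$. For every fixed point $K$, the map $\iota$ extends to a continuous surjection $K\to X_\infty$. However, $X_\infty$ need not be Hausdorff.*

The third result identifies exactly what full injectivity provides. A *coalgebra* is a map of pairs $\gamma:Z\to\Phi Z$. A morphism $(Z,\gamma)\to(Z',\gamma')$ is a map of pairs $h$ with $\gamma'h=(\Phi h)\gamma$. For limit fractals, write $L\le K$ if the identity of $X_*$ extends to a continuous map $K\to L$.

**Theorem C.** *The following are equivalent.*

1. *The scheme is fully injective.*
2. *$B=\emptyset$.*
3. *Some fixed point has only one-point fibres.*
4. *There is a terminal coalgebra.*

*If $|Y|\ge2$ and $X_1\neq X_0$, they are also equivalent to:*

5. *There is a smallest limit fractal.*

*When 1–4 hold, the objects in 3, 4 and 5 are all $X_\infty$.*

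Condition 4 carries the Freyd–Leinster theory over to arbitrary compact data, and I claim novelty for it only in that generality. A reduction related to 1⇔2 is stated in [CGIS, Corollary 5.2].

Finally, **Theorem D** (§8) gives a limit fixed point for every noncommutative similarity scheme.

The proofs use only textbook topology and $C^*$-algebra theory. The cell-by-cell extension in §4 is inspired by harmonic extension on fractals [Ki], with averages replaced by midranges as in [LA]. Iterating a functor along a chain, as in Lemma 4 and §8, is the classical idea of [A].

## 2. Fixed points and addresses

A *model* is a pair $Q$ with any map of pairs $\theta:\Phi Q\to Q$. Write $F_y(q)=\theta[y,q]$. Let $j_0:X_0\to Q$ be the inclusion, and put $j_{n+1}=\theta\circ\Phi j_n$. Since $j_1$ extends $j_0$, each $j_{n+1}$ extends $j_n$. We obtain a map
$$j:X_*\to Q,\qquad jf_y=F_yj,$$
which is continuous on each $X_n$.

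If $Q$ is a fixed point, every $j_n$ is injective, and we identify $X_*$ with its image. Both in $X_*$ and in any fixed point, the images of the $f_y$ cover the space, and
$$
f_y(z)=f_{y'}(z')\iff (y,z)\sim(y',z'). \tag{2}
$$

**Lemma 1.** *Let $K$ be a fixed point.*

(a) *If $f_y(z)\in X_{n+1}$, then $z\in X_n$. Hence $f_w(z)\in X_{|w|}$ implies $z\in X_0$.*

(b) *The map $Y^n\times K\to K$, $(w,z)\mapsto f_w(z)$, is a quotient map. It identifies distinct points $(w,z)$ and $(w',z')$ only if $z,z'\in X_0$.*

(c) *The set $G_K=\{(\omega,z):z\in K_\omega\}$ is compact and projects onto both $\Sigma$ and $K$. Moreover $K_{y\omega}=f_y(K_\omega)$.*

(d) *A point outside $X_*$ lies in $K_\omega$ for exactly one $\omega$. For $x\in X_*$, we have $\Gamma(x)=\{\omega:x\in K_\omega\}$ and*
$$
\Gamma(x)=\bigcup\{y\Gamma(x'): y\in Y,\ x'\in X_*,\ f_y(x')=x\}. \tag{3}
$$

*Proof.* (a) Write $f_y(z)=f_{y'}(x)$ with $x\in X_n$. By (2), either $z=x$ or $z\in X_0$.

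(b) A continuous surjection of compacta is a quotient map. For the second claim, induct on $n$, writing $w=yv$ and $w'=y'v'$. If $(y,f_vz)=(y',f_{v'}z')$, apply the inductive hypothesis. Otherwise $f_vz,f_{v'}z'\in X_0$ by (2), and (a) applies.

(c) The set $G_K$ is the decreasing intersection of the images of $\Sigma\times K$ under the maps $(\omega,z)\mapsto(\omega,f_{\omega|n}z)$. Each image is compact and projects onto both factors. Continuous maps of compacta commute with decreasing intersections of compact sets, which gives all the claims.

(d) Let $z\notin X_*$ and write $z=f_y(z')$. Then $z'\notin X_*$, so $(y,z')$ is unique by (2). If $z\in K_\omega$, then (c) forces $\omega_1=y$ and $z'\in K_{\sigma\omega}$. Repeating this determines $\omega$.

For $x\in X_n$ and $m\geq n$, part (a) shows that $x\in f_{\omega|m}(K)$ if and only if $x\in f_{\omega|m}(X_0)$. This gives the description of $\Gamma(x)$. Formula (3) follows from (c) and (a). ∎

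## 3. Existence of limit fractals

In §§3–7, functions are real valued and carry the supremum norm. An *algebra* is a closed unital subalgebra of $\ell^\infty(X_*)$. Each algebra $\mathcal A$ is identified with $C(\operatorname{Sp}\mathcal A)$, where the compactum $\operatorname{Sp}\mathcal A$ receives an evaluation map from $X_*$ with dense image. We write $gf_w$ for $g\circ f_w$, and we use the identification $C(P\times Q)=C(P,C(Q))$ for compacta.

For an algebra $\mathcal A$, define the algebra
$$\Psi\mathcal A=\{g\in\ell^\infty(X_*): y\mapsto gf_y\text{ is a continuous map }Y\to\mathcal A\}.$$
The operation $\Psi$ preserves inclusions.

Let $\mathcal U$ be the algebra of bounded functions $g$ such that, for every $n$, the restriction $g|_{X_n}$ is continuous and $w\mapsto gf_w$ is norm continuous on $Y^n$. Call a subalgebra of $\mathcal U$ *separating* if it separates the points of $X_0$. In that case evaluation embeds $X_0$ in its spectrum.

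**Lemma 2.** *If $\mathcal A\subset\mathcal U$ is separating and $\Psi\mathcal A=\mathcal A$, then $K=\operatorname{Sp}\mathcal A$ is a limit fractal, and evaluation is the canonical inclusion $X_*\subset K$.*

*Proof.* Let $e:X_*\to K$ be evaluation. The map $g\mapsto(y\mapsto gf_y)$ is an isometric unital homomorphism $C(K)\to C(Y\times K)$. It is therefore induced by a continuous surjection $F:Y\times K\to K$, and $F(y,ex)=e(f_yx)$. Consequently $F$ factors through a surjective map of pairs $\theta:\Phi K\to K$.

Let $H\in C(\Phi K)$. By (2) in $X_*$, the formula $g(f_yx)=H[y,ex]$ defines a function $g$ on $X_*$, and $g\in\Psi\mathcal A=\mathcal A$. By density, $H=g\circ\theta$. Since such functions $H$ separate points, $\theta$ is injective, hence a homeomorphism.

Finally, $e$ fixes $X_0$ and intertwines the maps $f_y$, so $e=j$. Its image is dense. ∎

**Proposition 3.** *For every scheme, $\Psi\mathcal U=\mathcal U$, and $M=\operatorname{Sp}\mathcal U$ is the largest limit fractal. If $X_0$ is open in $X_1$, then it is open in $M$.*

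*Proof.* The inclusion $\mathcal U\subset\Psi\mathcal U$ is immediate. Let $g\in\Psi\mathcal U$. Then $(y,x)\mapsto g(f_yx)$ is continuous on $Y\times X_n$, so $g$ is continuous on the quotient $X_{n+1}$. Also
$$\|gf_{yw}-gf_{y_0w_0}\|\le\|gf_y-gf_{y_0}\|+\|(gf_{y_0})f_w-(gf_{y_0})f_{w_0}\|,$$
which tends to $0$ as $(y,w)\to(y_0,w_0)$. Thus $g\in\mathcal U$.

For any model $Q$ and any $v\in C(Q)$,
$$v\circ j\in\mathcal U, \tag{4}$$
because $(w,q)\mapsto v(F_wq)$ is continuous on $Y^n\times Q$.

Now embed $X_1$ in a cube $Q=[0,1]^I$. By Tietze's theorem, applied in each coordinate, $\pi:Y\times X_0\to Q$ extends to a continuous map $F:Y\times Q\to Q$. This map factors through $\Phi Q$ and makes $Q$ a model, with $j$ the identity on $X_1$. By (4), $\mathcal U$ is separating. By Lemma 2, $M$ is a limit fractal. Applying (4) to any limit fractal $K$ gives $C(K)\subset\mathcal U$, that is, $K\le M$.

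Suppose $X_0$ is open in $X_1$, and take $Q=X_0\sqcup\{*\}$. Define $\theta$ on $\Phi Q=X_1\sqcup Y$ to be the identity on $X_0$ and $*$ elsewhere. This is a model, and induction over the $X_n$ gives $j^{-1}(X_0)=X_0$. By (4), $1_{X_0}\in\mathcal U$. Its extension to $M$ is the indicator of a clopen set in which the compact set $X_0$ is dense. That clopen set is $X_0$. ∎

In particular, Lemma 1 now applies to every scheme.

**Lemma 4.** *Every algebra $\mathcal A$ as in Lemma 2 contains a separating algebra $\mathcal A'=\Psi\mathcal A'$ of density at most $\kappa$.*

*Proof.* Since $C(X_0)$ has density at most $\kappa$, some set $S\subset\mathcal A$ with $|S|\le\kappa$ separates the points of $X_0$. Let $\mathcal A_0\subset\mathcal A$ be generated by all $gf_w$, where $g\in S$ and $w$ is a possibly empty word. Each set $\{gf_w:w\in Y^n\}$ is norm compact, so $\mathcal A_0$ has density at most $\kappa$. Checking generators gives $\mathcal A_0\subset\Psi\mathcal A_0$.

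The algebras $\mathcal A_n=\Psi^n\mathcal A_0$ therefore increase and lie in $\mathcal A$. They have density at most $\kappa$, since $\mathcal A_{n+1}$ embeds isometrically in $C(Y,\mathcal A_n)$. Let $\mathcal A'$ be the closure of their union. Then $\mathcal A'\subset\Psi\mathcal A'$.

Conversely, let $g\in\Psi\mathcal A'$ and $\varepsilon>0$, and put $H(y)=gf_y$. A partition of unity on $Y$ gives an $n$ and an $H'\in C(Y,\mathcal A_n)$ with $\|H-H'\|\le\varepsilon$. By Tietze's theorem in $Y\times\operatorname{Sp}\mathcal A_n$, the restriction of $H-H'$ to $Y\times X_0$ extends to some $H''\in C(Y,\mathcal A_n)$ of norm at most $\varepsilon$.

Now $H'+H''$ agrees with $H$ on $Y\times X_0$. By (2), the formula $g'f_y=H'(y)+H''(y)$ defines a function $g'\in\mathcal A_{n+1}$, and $\|g-g'\|\le2\varepsilon$. Hence $g\in\mathcal A'$. ∎

## 4. Shrinking the fibres: proof of Theorem A

The fibres of $M$ are usually very large. The next proposition lets us collapse them while keeping $X_0$ embedded. Write $\operatorname{osc}h=\sup h-\inf h$.

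**Proposition 5.** *Let $W_0,W_1,\dots$ be open subsets of $\Sigma$ containing $B$. If $X_0$ is open in $X_1$, also allow $W_n=B$ for all $n$. Every $u\in C(X_0)$ has an extension $g\in\mathcal U$ such that each $\omega\in\Sigma$ satisfies*
$$\operatorname{osc}(gf_{\omega|n})\to0\qquad\text{or}\qquad\sigma^n\omega\in W_n\text{ for all large }n.$$

*Proof.* **Step 1: construction.** Extend $u$ to $g_0\in C(M)$. Suppose $g_n\in C(M)$ has been defined. Let $E_n$ be the set of $(z,z')\in M^2$ for which there exist $\eta\in\Sigma\setminus W_n$ and $w\in Y^n$ with
$$z,z'\in M_\eta,\qquad |g_n(f_wz)-g_n(f_wz')|\ge2^{-n}.$$
If distinct points of $X_0$ lie in $M_\eta$, then $\eta\in B$ by Lemma 1(d). Hence $E_n$ is disjoint from $X_0\times X_0$.

Choose a continuous $\chi_n:M\to[0,1]$, equal to $1$ on $X_0$, whose closed support $S_n$ satisfies
$$(S_n\times S_n)\cap E_n=\emptyset. \tag{5}$$
This is possible in both cases. If $W_n$ is open, then $E_n$ is compact by Lemma 1(c). So $X_0$ has a neighbourhood $U$ with $U\times U$ disjoint from $E_n$, and Urysohn's lemma applies. If $X_0$ is open in $X_1$, take $\chi_n=1_{X_0}$, which is continuous by Proposition 3.

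For $h\in C(M)$ put
$$T_nh=\chi_n\,h+(1-\chi_n)\,\frac{\max h+\min h}{2}.$$
This nonlinear operator has three properties:

- (i) $T_nh=h$ on $X_0$;
- (ii) $T_nh$ takes values in $[\min h,\max h]$;
- (iii) $\|T_nh-T_nh'\|\le\|h-h'\|$.

Define $g_{n+1}$ by
$$g_{n+1}f_w=T_n(g_nf_w),\qquad w\in Y^n. \tag{6}$$
By (iii), the right side is a continuous function on $Y^n\times M$. By (i) and Lemma 1(b), it descends to a function $g_{n+1}\in C(M)$, and $g_{n+1}=g_n$ on $X_n$.

**Step 2: the limit lies in $\mathcal U$.** Define $g$ on $X_*$ by $g|_{X_n}=g_n|_{X_n}$. It extends $u$, is continuous on each $X_n$, and is bounded by (ii).

Let $w,w'\in Y^k$ and $n\ge k$. The sets $f_v(M)$, $v\in Y^{n-k}$, cover $M$. Thus (iii) gives
$$
\|g_{n+1}f_w-g_{n+1}f_{w'}\|=\sup_v\|T_n(g_nf_{wv})-T_n(g_nf_{w'v})\|\le\|g_nf_w-g_nf_{w'}\|.
$$
Passing to the pointwise limit on $X_*$ yields $\|gf_w-gf_{w'}\|\le\|g_kf_w-g_kf_{w'}\|$. Hence $g\in\mathcal U$.

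The same covering argument, with (ii) in place of (iii), shows that
$$gf_w\text{ takes values in }[\min g_kf_w,\ \max g_kf_w]\qquad(w\in Y^k). \tag{7}$$

**Step 3: oscillation along an address.** Fix $\omega$ and put $h_n=g_nf_{\omega|n}$. By (6),
$$h_{n+1}=(T_nh_n)\circ f_{\omega_{n+1}}.$$
The intervals $[\min h_n,\max h_n]$ therefore decrease to an interval $[c-r,c+r]$, and their midpoints $c_n$ tend to $c$. If $r=0$, then $\operatorname{osc}(gf_{\omega|n})\to0$ by (7).

Suppose $r>0$. Choose $N$ such that $|c_k-c|<r$ and $2^{-k}\le2r$ for all $k\ge N$. For $k\ge N$, $z\in M$ and $z'=f_{\omega_{k+1}}(z)$, we have
$$h_{k+1}(z)=\chi_k(z')h_k(z')+(1-\chi_k(z'))c_k.$$
Since $c_k<c+r$, it follows that
$$h_{k+1}(z)\ge c+r\quad\Longrightarrow\quad z'\in S_k\ \text{ and }\ h_k(z')\ge c+r. \tag{8}$$

Fix $n\ge N$. For $m>n$, start at a maximum point of $h_m$ and apply (8) for $k=m-1,\dots,n$. This shows that the compact set
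$$S_n\cap\{h_n\ge c+r\}\cap f_{\omega_{n+1}\dots\omega_m}(M)$$
is nonempty. These sets decrease with $m$. So there is $z^+\in S_n\cap M_{\sigma^n\omega}$ with $h_n(z^+)\ge c+r$. Symmetrically, there is $z^-\in S_n\cap M_{\sigma^n\omega}$ with $h_n(z^-)\le c-r$.

We have $h_n(z^+)-h_n(z^-)\ge2^{-n}$, while $(z^+,z^-)\notin E_n$ by (5). Therefore $\sigma^n\omega\in W_n$. This holds for every $n\ge N$. ∎

**Proof of Theorem A.** Replacing $V_n$ by $V_0\cap\dots\cap V_n$, assume that the $V_n$ decrease. Put
$$\Omega=\{\omega:\text{for each }k\ge0,\ \sigma^n\omega\in V_{n+k}\text{ for all large }n\}.$$
Then $y\omega\in\Omega$ if and only if $\omega\in\Omega$. Define
$$\mathcal A=\{g\in\mathcal U:\operatorname{osc}(gf_{\omega|n})\to0\text{ for every }\omega\notin\Omega\}.$$
This is a closed unital algebra. By the invariance of $\Omega$, a function $g\in\mathcal U$ lies in $\mathcal A$ if and only if every $gf_y$ does. Since $\Psi\mathcal U=\mathcal U$, this gives $\Psi\mathcal A=\mathcal A$.

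If $\sigma^n\omega\in V_{2n}$ for all large $n$, then $\omega\in\Omega$. So Proposition 5, with $W_n=V_{2n}$, shows that $\mathcal A$ is separating.

Take $\mathcal A'\subset\mathcal A$ from Lemma 4. By Lemma 2, $K=\operatorname{Sp}\mathcal A'$ is a limit fractal, and its weight is at most $\kappa$. Let $\omega\notin\Omega$ and $g\in C(K)$. Since $X_*$ is dense, the oscillation of $g$ on $K_\omega$ is at most $\operatorname{osc}(gf_{\omega|n})$, which tends to $0$. Thus $K_\omega$ is a point. Taking $k=0$ in the definition of $\Omega$ gives (1). ∎

**Corollary 6.** *If $B$ is not dense in $\Sigma$, there is a limit fractal of weight at most $\kappa$ in which $K_\omega$ is a point for all $\omega$ in a dense $G_\delta$ set.*

*Proof.* Choose a nonempty open set $O$ with $\overline O\cap B=\emptyset$, and put $V_n=\Sigma\setminus\overline O$. The set $\bigcap_N\bigcup_{n\ge N}\sigma^{-n}O$ is a dense $G_\delta$, and by (1) its fibres are points. ∎

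## 5. Sharpness of Theorem A

**The weight.** If $X_1=X_0$, the only limit fractal is $X_0$. Otherwise take $\xi\in X_1\setminus X_0$, and let $K$ be any fixed point. By (2), the map $y\mapsto f_y(\xi)$ embeds $Y$ in $K$. By Lemma 1(a), $f_y^n(\xi)\in X_{n+1}\setminus X_n$, so $K$ is infinite. Since also $X_0\subset K$, the weight of $K$ is at least $\kappa$.

**Unavoidable large fibres.** In every fixed point, $|K_\omega|>1$ for $\omega\in B$. Suppose all the maps $\pi(y,\cdot)$ are injective. Then all the $f_y$ are injective by (2). By Lemma 1(c), $|K_\omega|>1$ whenever some shift of $\omega$ lies in $B$. If also $X_0$ is open in $X_1$, Theorem A gives a limit fractal whose nontrivial fibres are *exactly* these unavoidable ones.

**Neighbourhoods are needed in general.** For metrizable $Y$ and any positive numbers $\varepsilon_n$, Theorem A confines nontrivial fibres to addresses with $\operatorname{dist}(\sigma^n\omega,B)<\varepsilon_n$ eventually. The following example shows that one cannot require distance $0$.

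Let $Y=\{0,1\}$, and let $D\subset\Sigma$ be the closed set of sequences with at most one $1$. Put
$$X_0=D\times\{0,1\},\qquad X_1=\sigma^{-1}D\times\{0,1\},\qquad\pi(y,(\eta,i))=(y\eta,i).$$
Then $X_n=\sigma^{-n}D\times\{0,1\}$ and $\Gamma(\eta,i)=\{\eta\}$, so $B=D$.

Let $K$ be any fixed point. Choose $g\in C(K)$ with $g(\eta,i)=i$ on $X_0$. The function $d(\eta)=g(\eta,1)-g(\eta,0)$ is continuous on each $\sigma^{-n}D$, and $d(0^\infty)=1$.

Suppose $d(w0^\infty)>1/2$. As $m\to\infty$, the sequences $w0^m10^\infty$ converge to $w0^\infty$ inside $\sigma^{-|w|}D$. So $d(w'0^\infty)>1/2$ for some $w'=w0^m1$. Iterating from the empty word, we obtain an address $\omega$ with infinitely many $1$'s such that $g$ oscillates by more than $1/2$ on every $f_{\omega|n}(K)$. By compactness, $|K_\omega|>1$. Yet no shift of $\omega$ lies in the closed set $B$.

## 6. Proof of Theorem B

Let $K$ be a fixed point. Define $\rho:K\to X_\infty$ by sending $z\in K_\omega$ to the class of $\omega$. By Lemma 1(c,d), this map is well defined, is surjective, and extends $\iota$. Its composition with the quotient map $G_K\to K$ is continuous, so $\rho$ is continuous. Taking $K=M$ shows that $\iota$ is continuous on each $X_n$.

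The product of a quotient map with the identity of a compactum is a quotient map (Whitehead's theorem). Hence
$$\Sigma=Y\times\Sigma\longrightarrow Y\times X_\infty\longrightarrow\Phi(X_\infty,\iota)$$
is a quotient map. By construction, its equivalence relation is generated by collapsing the sets
$$y\Gamma(x)\cup y'\Gamma(x'),\qquad (y,x)\sim(y',x')\text{ in }Y\times X_*.$$
By (2) and (3), each such set lies in a single $\Gamma(z)$, and any two elements of a $\Gamma(z)$ lie in one such set. So this relation is $\mathcal R_\infty$, and $\Phi(X_\infty,\iota)\cong X_\infty$. The homeomorphism respects the maps from $X_0$, since $y\Gamma(b)\subset\Gamma(a)$ when $a=\pi(y,b)$.

For a non-Hausdorff example, let $\mathbb T=\mathbb R/\mathbb Z$ and let $\alpha$ be irrational. Put
$$Y=\mathbb T\sqcup\{o\},\qquad X_0=\{a,b\},\qquad X_1=X_0\sqcup\mathbb T.$$
Let $\pi(o,\cdot)$ be the identity, and for $t\in\mathbb T$ put $\pi(t,a)=t$ and $\pi(t,b)=t+\alpha$.

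Every point of $X_*\setminus X_0$ has the form $f_w(t)$. Formula (3) gives
$$\Gamma(a)=\Gamma(b)=\{o^\infty\},\qquad\Gamma(f_wt)=\{w\,t\,o^\infty,\ w\,(t-\alpha)\,o^\infty\}.$$
The class of $t\,o^\infty$ is therefore $\{s\,o^\infty:s\in t+\mathbb Z\alpha\}$, which is not closed. So $X_\infty$ is not even $T_1$. ∎

By Theorem A, this scheme nevertheless has a metrizable limit fractal.

## 7. Proof of Theorem C

**1⇒2.** If $\Gamma(a)$ meets $\Gamma(b)$, then $\iota a=\iota b$.

**2⇒3.** Apply Theorem A with $V_n=\emptyset$.

**3⇒1.** Write $K_\omega=\{p(\omega)\}$. The map $p:\Sigma\to K$ has compact graph $G_K$, so it is continuous. It is constant on every $\Gamma(x)$. It therefore induces a continuous map $X_\infty\to K$, which is inverse to the map $\rho$ of §6. Thus $K\cong X_\infty$, and $\iota$ is injective.

Together, these implications show that under 1–3 the space $X_\infty$ is a limit fractal. By Theorem B it is the smallest one, so 5 holds.

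**3⇒4.** Keep $K$ and $p$ as above. By Lemma 1(c), $p(y\omega)=f_yp(\omega)$. A *path* in a coalgebra $(Z,\gamma)$ is a tuple $(\omega;z_0,z_1,\dots)$ with $\gamma(z_{n-1})=[\omega_n,z_n]$ for all $n\ge1$. Paths form a compactum, which maps onto $Z$ by $z_0$. We claim that $p(\omega)$ depends only on $z_0$.

If $z_0\in X_0$, then inductively $z_n\in X_0$ and $z_{n-1}=\pi(\omega_n,z_n)$. So $\omega\in\Gamma(z_0)$ and $p(\omega)=z_0$.

In general, take two distinct paths from $z_0$, and let $n$ be the first index with $(\omega_n,z_n)\ne(\omega'_n,z'_n)$. Both represent $\gamma(z_{n-1})$. So $z_n,z_n'\in X_0$ and $\pi(\omega_n,z_n)=\pi(\omega'_n,z'_n)$. Applying the previous case to the tails gives
$$p(\omega)=f_{\omega|n}(z_n)=f_{\omega'|n}(z'_n)=p(\omega').$$

Thus $h(z_0)=p(\omega)$ defines a map of pairs $h:Z\to K$. It is continuous because $Z$ is a quotient of the path space. It satisfies $h(z)=f_yh(z')$ whenever $\gamma(z)=[y,z']$, so it is a morphism to $(K,\theta^{-1})$. Any morphism must send the starting point of a path with address $\omega$ into $K_\omega$. Hence $h$ is unique.

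**4⇒2.** The inclusion $X_0\subset X_1=\Phi X_0$ is a coalgebra. Let $P$ be the compactum of triples $\zeta=(\omega,(a_n),(b_n))$ formed by two paths in $X_0$ with the same address. Let $\tau:P\to P$ be the shift. Make $Z=X_0\sqcup P$ a coalgebra by setting $\gamma(\zeta)=[\omega_1,\tau\zeta]$.

The assignments $\zeta\mapsto a_0$ and $\zeta\mapsto b_0$ define two coalgebra morphisms $Z\to X_0$. They agree after composition with the morphism from $X_0$ to the terminal coalgebra. That morphism is a map of pairs, so it is injective. Hence $a_0=b_0$ throughout $P$.

By (3) and Lemma 1(a), every $\omega\in\Gamma(a)$ with $a\in X_0$ is the address of a path from $a$. Therefore $B=\emptyset$.

**5⇒2.** Choose $\xi\in X_1\setminus X_0$ and distinct letters $s,t\in Y$. Put $\xi_n=f_tf_s^{\,n+1}(\xi)$ for $n\ge0$.

*Claim.* If $a\in X_0$ and $\omega\in\Gamma(a)$, then $f_{\omega|n}(\xi_n)\to a$ in some limit fractal.

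Write $a=f_{\omega|n}(a_n)$ with $a_n\in X_0$. Let $D$ be the compactum of all sequences $(d_n)_{n\ge0}$ in $X_0$, and embed $X_1\sqcup D$ in a cube $Q$. On four disjoint closed subsets of $Y\times Q$, prescribe
$$F|_{Y\times X_0}=\pi,\qquad F(s,\xi)=(a_n)_n,\qquad F(s,(d_n)_n)=(d_{n+1})_n,\qquad F(t,(d_n)_n)=d_0.$$
Extend $F$ by Tietze's theorem. The resulting model satisfies $j(\xi_n)=a_n$. Hence $j(f_w\xi_n)=j(f_wa_n)$ for all $w$ and $n$.

On $\mathcal U$, define the seminorms
$$\Delta_m(g)=\sup_{n\ge0,\ w\in Y^m}|g(f_w\xi_n)-g(f_wa_n)|\le2\|g\|.$$
Then $\mathcal A=\{g\in\mathcal U:\Delta_m(g)\to0\}$ is a closed unital algebra. It contains $v\circ j$ for every $v\in C(Q)$, so it is separating.

We have $\Delta_{m+1}(g)=\sup_y\Delta_m(gf_y)$. Since the seminorms are uniformly bounded, $\Delta_m\to0$ uniformly on compact subsets of $\mathcal A$. These two facts give $\Psi\mathcal A=\mathcal A$, so $\operatorname{Sp}\mathcal A$ is a limit fractal. For $g\in\mathcal A$,
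$$|g(f_{\omega|n}\xi_n)-g(a)|\le\Delta_n(g)\to0.$$
This proves the claim.

Now let $L$ be a smallest limit fractal, and let $\omega\in\Gamma(a)\cap\Gamma(b)$ with $a,b\in X_0$. By the claim, the sequence $f_{\omega|n}(\xi_n)$ converges in $L$ both to $a$ and to $b$. Hence $a=b$. ∎

## 8. Noncommutative schemes

In this section, $C^*$-algebras and their morphisms are unital, and $\otimes$ is the minimal tensor product. Following the introduction of [CGIS], a *noncommutative similarity scheme* consists of $C^*$-algebras $A_0$, $\mathfrak B$ and $A_1\subset\mathfrak B\otimes A_0$, with a surjective morphism $\varphi:A_1\to A_0$.

A *pair* is now a $C^*$-algebra $C$ with a surjection $q:C\to A_0$, and morphisms of pairs commute with these surjections. Put
$$\Phi C=(\mathrm{id}\otimes q)^{-1}(A_1)\subset\mathfrak B\otimes C,$$
with the surjection $\varphi\circ(\mathrm{id}\otimes q)$. For a morphism $h$, let $\Phi h$ be the restriction of $\mathrm{id}\otimes h$. This functor preserves injections and surjections.

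Let $A_n=\Phi^nA_0$. A morphism of pairs $\gamma:C\to\Phi C$ induces morphisms $q_n:C\to A_n$, given by $q_0=q$ and $q_{n+1}=(\Phi q_n)\gamma$. They are surjective if $\gamma$ is an isomorphism. The analogue of the density of $X_*$ is the condition $\bigcap_n\ker q_n=0$.

**Theorem D.** *Every noncommutative similarity scheme has a pair $A$ with an isomorphism of pairs $A\to\Phi A$ such that $\bigcap_n\ker q_n=0$. If $A_0$ and $\mathfrak B$ are separable, then $A$ can be chosen separable.*

No nuclearity or exactness is assumed.

*Proof.* We use the following property of the minimal tensor product.

(∗) If a family of morphisms $r_m$ is jointly injective on $C$, then the family $\mathrm{id}\otimes r_m$ is jointly injective on $\mathfrak B\otimes C$.

To see this, represent the targets faithfully, take the direct sum, and use that a tensor product of faithful representations is faithful.

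*A starting pair.* Let $P$ be the universal $C^*$-algebra on self-adjoint contractions indexed by a dense subset of the self-adjoint unit ball of $A_0$. Take this subset countable if $A_0$ is separable. The natural surjection $P\to A_0$ makes $P$ a pair. Self-adjoint contractions lift through the surjection $\Phi P\to A_0$, so there is a morphism of pairs $P\to\Phi P$.

Let $J=\bigcap_{n\ge0}\ker q_n\subset P$, and put $C_0=P/J$. Since $q_0=\varphi q_1$, we also have $J=\bigcap_{n\geq0}\ker q_{n+1}$. By (∗), this is exactly the kernel of $P\to\Phi P\to\Phi C_0$. We obtain an injective morphism of pairs $\gamma_0:C_0\to\Phi C_0$ whose associated maps $q_n$ are jointly injective.

*The fixed point.* Let $A$ be the inductive limit of the pairs $C_n=\Phi^nC_0$ along the injections $\Phi^n\gamma_0$. The inclusions $C_{n+1}=\Phi C_n\subset\Phi A$ are compatible. They define an injective morphism of pairs $\gamma:A\to\Phi A$ extending $\gamma_0$.

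Let $x\in\Phi A$ and $\varepsilon>0$. Choose $n$ and $x'\in\mathfrak B\otimes C_n$ with $\|x-x'\|<\varepsilon$. Lift $(\mathrm{id}\otimes q)(x-x')$ to an element $x''\in\mathfrak B\otimes C_n$ of norm less than $\varepsilon$. Then $x'+x''\in\Phi C_n$, and this element is within $2\varepsilon$ of $x$. So $\gamma$ has dense range and is an isomorphism.

*Joint injectivity.* The maps $q_m$ of $A$ are jointly injective on $C_0$. On $C_{n+1}\subset\mathfrak B\otimes C_n$, the map $q_{m+1}$ is the restriction of $\mathrm{id}\otimes(q_m|_{C_n})$. By (∗) and induction, the $q_m$ are jointly injective on every $C_n$. Their direct sum is thus isometric on every $C_n$, and hence on $A$.

Each step preserves separability when $A_0$ and $\mathfrak B$ are separable. ∎

## References

[A] J. Adámek, *Free algebras and automata realizations in the language of categories*, Comment. Math. Univ. Carolin. 15 (1974).

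[BMRR] P. Bhattacharya, L. S. Moss, J. Ratnayake, R. Rose, *Fractal sets as final coalgebras obtained by completing an initial algebra*, Lecture Notes in Comput. Sci. 8464 (2014).

[CGIS] F. Cipriani, D. Guido, T. Isola, J.-L. Sauvageot, *Self-similar topological fractals*, arXiv, July 2024.

[F] P. Freyd, *Algebraic real analysis*, Theory Appl. Categ. 20 (2008).

[Ka] A. Kameyama, *Distances on topological self-similar sets and the kneading determinants*, J. Math. Kyoto Univ. 40 (2000).

[Ki] J. Kigami, *Harmonic calculus on p.c.f. self-similar sets*, Trans. Amer. Math. Soc. 335 (1993).

[L] T. Leinster, *A general theory of self-similarity*, Adv. Math. 226 (2011).

[LA] E. Le Gruyer, J. C. Archer, *Harmonious extensions*, SIAM J. Math. Anal. 29 (1998).

[NM] V. Noquez, L. S. Moss, *The Sierpinski carpet as a final coalgebra*, Proceedings of Applied Category Theory 2021.
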